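\documentclass[aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\br{{\bf r}}
\def\bR{{\bf R}}
\def\bq{{\bf q}}
\def\bk{{\bf k}}
\def\cE{{\cal E}}
\def\cC{{\cal C}}
\def\cZ{{\cal Z}}
\def\PP{\mathbb P}
\def\EE{\mathbb E}

\begin{document}

\title{Long-range fermion-hole recombination under random phase scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For free fermions that evolve over a time $\tau$ and are then scattered by random on-site phases, the return
probability of a fermion-hole pair has been reported to decay exponentially in every dimension and at every $\tau$.
We prove that this is true when $\tau$ times the band width is less than $\pi$, and that it is false at long times.
For every finite-range one-band Hamiltonian with connected hopping in $d\ge3$, including nearest-neighbor hopping,
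and for all large $\tau$, the return probability has a positive lower bound that is uniform in the separation and
in the system size. The return probability is the two-point function of a spin model with a continuous symmetry,
and the long-time regime is its ordered phase. The proof uses neither reflection positivity nor a loop representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fermion and a hole, created at distant sites of a Fermi gas, can restore the initial many-body state only if the
evolution brings them together. Ziegler~\cite{Z} studied the probability $P_{\bR'\bR}$ of this event for the
evolution operator $e^{i\alpha}e^{-iH\tau}$, where $H$ is translation invariant and $\alpha$ consists of
independent random phases on the lattice sites. He wrote $P_{\bR'\bR}$ as an integral over a real Ising field and
concluded from a contour deformation that it always decays exponentially with $|\bR-\bR'|$. Do the random phases
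really keep the pair apart at all times? We show that in three or more dimensions they do not.

There is a reason to expect an ordered phase. Averages of two spectral determinants have a continuous symmetry and
lead to nonlinear sigma models~\cite{Zi,NZ}, and free fermions with white-noise hopping are described by Heisenberg
ferromagnets~\cite{SBN}. Proving order in such systems is difficult, since reflection positivity does not provide
the infrared bound for the quantum ferromagnet~\cite{DLS}. Its spontaneous magnetization was established only
recently~\cite{OH}, with a positive representation by exchange loops. That representation is not available here,
because the hopping is coherent and the permutations in a determinant carry complex weights. We know of no earlier
proof of order for the model of Ref.~\cite{Z}.

We borrow two ideas from Ref.~\cite{OH}: a downward induction over sets of pinned spins, and the use of stable
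polynomials~\cite{BBL} to bound the probability that many spins are reversed. Following the inverse of a Ward
Laplacian through the elimination of sites, and controlling the entrywise square of a propagator, are ideas that
appear in the proof of delocalization for the Anderson model~\cite{OA}, where the average has no determinant weight.
The new steps are a resistance comparison for the removal of pins, its use on doubly exponential length scales, and
a local estimate that closes the induction for coherent hopping.

\section{Summary of the main results}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L$ even, and measure distances in the maximum norm. The Hamiltonian is
$H_{xy}=t_{x-y}$, with $t_{-\br}=\bar t_\br$ and finitely many $t_\br\ne0$. Its dispersion is
$\epsilon_\bk=\sum_\br t_\br e^{-i\bk\cdot\br}$ and its band width is $a=\max\epsilon_\bk-\min\epsilon_\bk$.
We call $H$ \emph{connected} if the vectors $\br$ with $t_\br\ne0$ generate $\mathbb Z^d$. A constant in $H$ has no
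effect, so we take $t_0=0$. With $h=e^{-iH\tau}$ and independent uniform phases $\alpha_x$, the return probability
of Ref.~\cite{Z} is
\begin{equation}\label{P}
P_{\bR'\bR}=\frac{\langle|{\rm adj}_{\bR\bR'}({\bf 1}+e^{i\alpha}h)|^2\rangle_\alpha}
{\langle|\det({\bf 1}+e^{i\alpha}h)|^2\rangle_\alpha}.
\end{equation}
Give a subset $S\subset\Lambda$ the weight $|\det h_{SS}|^2$, and put $\sigma_x=-1$ on $S$ and $\sigma_x=+1$
elsewhere. We will see that this Ising model satisfies exactly
\begin{equation}\label{ising}
P_{\bR'\bR}=\tfrac12\langle\sigma_\bR\sigma_{\bR'}\rangle .
\end{equation}

\begin{theorem}[Long times]\label{long}
Let $d\ge3$ and let $H$ be connected. There are $\tau_1,\nu,\kappa>0$ such that for each $\tau\ge\tau_1$ and all
sufficiently large even $L$ the following holds, with $W=\lceil\nu\tau\rceil$.
\begin{enumerate}
\item[(a)] $P_{\bR'\bR}\ge c(\tau)$ for all $\bR,\bR'$, where $c(\tau)>0$ does not depend on $L$.
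\item[(b)] $\sum_{\bR'\in Q}P_{\bR'\bR}\ge1/3$ for every $\bR$ and every cube $Q$ of radius $W$, however far from $\bR$.
\item[(c)] Conditioned on $\sigma=+1$ in one such cube, $\langle\sigma_x\rangle\ge1-2W^{-\kappa}$ at every site $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Short times]\label{short}
In any dimension, if $\tau a<\pi$, then $P_{\bR'\bR}\le Ce^{-|\bR-\bR'|/\xi}$ with $C$ and $\xi$ independent of $L$.
\end{theorem}

Thus in $d\ge3$ the model changes from exponential decay to long-range order at a finite evolution time.

\section{Ising representation of the return probability}

This section applies to any unitary matrix $h$.

\subsection{Spins and pins}

For $z\in[0,1]^\Lambda$ write $z^S=\prod_{x\in S}z_x$. For sets $A,B$ of equal size define
\[
\cZ(A,B)=\sum_{S\subset\Lambda\setminus(A\cup B)}z^S|\det h_{A\cup S,B\cup S}|^2,\qquad
Z=\cZ(\emptyset,\emptyset),\qquad G(A,B)=\cZ(A,B)/Z .
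\]
We write $G(x,y)$ and $G(xw,yv)$ for small sets, with the value zero if an argument contains a site twice, and
$Gf(x)=\sum_yG(x,y)f_y$. The symbols $\PP$ and $\EE$ refer to the measure $z^S|\det h_{SS}|^2/Z$. A subscript $T$
means that $z=0$ on $T$ and $z=1$ elsewhere. The spins in $T$ are then \emph{pinned} to $+1$.

For a pin set $T$ let $\zeta_x=e^{i\alpha_x}$ outside $T$ and $\zeta_x=0$ on $T$. Expansion of a determinant and of
a bordered determinant gives
\[
\psi:=\det({\bf 1}+\zeta h)=\sum_S\zeta^S\det h_{SS},\qquad
\psi_{xy}:=[h\,{\rm adj}({\bf 1}+\zeta h)]_{xy}=\sum_{S\not\ni x,y}\zeta^S\det h_{xS,yS},
\]
and the resolvent identities read
\begin{equation}\label{res}
\psi_{xy}=h_{xy}\psi-\sum_wh_{xw}\zeta_w\psi_{wy}=h_{xy}\psi-\sum_v\psi_{xv}\zeta_vh_{vy}.
\end{equation}
We use the scalar product $(F,F')=\langle\bar FF'\rangle_\alpha/Z_T$ and write $\partial_w=\partial/\partial\zeta_w$.
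Distinct monomials are orthogonal. Hence, for $w\notin T$,
\[
\|\psi\|=1,\qquad\|\psi_{xy}\|^2=G_T(x,y),\qquad\|\partial_w\psi_{xy}\|^2=G_T(xw,yw),\qquad\psi_{ww}=\partial_w\psi .
\]
Moreover $(F,\zeta_wF')=(\partial_wF,F')$ for any polynomial $F'$ if $F$ is multi-affine, that is, of degree at most
one in each variable.

\subsection{Ward identities}

If $|B|=|A|+1$, a Laplace expansion and the orthonormality of the columns of $h$ give
\[
\sum_{w\notin A}|\det h_{A\cup w,B}|^2=\sum_{v\in B}|\det h_{A,B\setminus v}|^2 .
\]
This expresses the invariance of the kernel $|\det h_{A,B}|^2$ under spin rotations. Apply it to $A\cup S$ and
$B\cup S$, multiply by $z^S$ and sum over $S$. On the right, a site $v\in B$ contributes
$\cZ(A,B\setminus v)-z_v\cZ(Av,B)$, and the sites $v\in S$ contribute $\sum_{v\notin B}z_v\cZ(Av,B)$. Therefore
\begin{equation}\label{ward0}
\sum_w(1-z_w)G(Aw,B)=\sum_{v\in B}\big[G(A,B\setminus v)-2z_vG(Av,B)\big].
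\end{equation}
For $A=\emptyset$, and using also $h^T$ in place of $h$, we get
\begin{equation}\label{ward}
\sum_w(1-z_w)G(w,y)=\sum_w(1-z_w)G(y,w)=1-2z_yG(y,y)=\langle\sigma_y\rangle .
\end{equation}
At $z\equiv1$ this gives $\langle\sigma_y\rangle=0$, and its derivative in $z_w$ gives
$G_\emptyset(w,y)=\frac12\langle\sigma_w\sigma_y\rangle$. Since
${\rm adj}_{xy}({\bf 1}+\zeta h)=\delta_{xy}\psi-\zeta_x\psi_{xy}$, we also have
$P_{\bR'\bR}=G_\emptyset(\bR,\bR')$. This proves Eq.~(\ref{ising}).

Next define the symmetric matrices
\[
\Gamma^{xw}(y,v)=G(x,y)G(w,v)+G(x,v)G(w,y)-G(xw,yv),\qquad\Gamma^{xw}=\Gamma^{wx}.
\]
We regard them as bilinear forms on real functions, a site standing for its indicator. Differentiation of $\cZ/Z$
gives
\begin{equation}\label{der}
\partial_{z_w}G(x,y)=G(xw,yw)-G(x,y)G(w,w)=G(x,w)G(w,y)-\Gamma^{xw}(y,w).
\end{equation}
For $y\ne v$, Eq.~(\ref{ward0}) with $A=\{x\}$, $B=\{y,v\}$ and Eq.~(\ref{ward}) yield
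\[
\sum_w(1-z_w)\Gamma^{xw}(y,v)=2z_y\big[G(x,y)G(y,v)-\Gamma^{xy}(y,v)\big]+(y\leftrightarrow v).
\]
For $y=v$, Eq.~(\ref{ward}) gives the same formula with the additional term $2G(x,y)$. Thus
\begin{equation}\label{sum}
\sum_w(1-z_w)\Gamma^{xw}(f,f)=2G(f^2)(x)+4\sum_yz_yf_y\big[G(x,y)Gf(y)-\Gamma^{xy}(f,y)\big].
\end{equation}

\subsection{Correlation inequalities}

\begin{lemma}\label{stab}
Every $\Gamma^{xw}$ is positive semidefinite, and
\begin{gather}
\Gamma^{xw}(f,w)^2\le2G(x,w)G(w,w)\,\Gamma^{xw}(f,f),\label{cs}\\
\Big|\sqrt{G(x,y)G(w,w)}-\sqrt{G(x,w)G(w,y)}\Big|\le\sqrt{G(xw,yw)}\le
\sqrt{G(x,y)G(w,w)}+\sqrt{G(x,w)G(w,y)},\label{two}\\
\PP(A\subset S)\le\prod_{x\in A}\sum_{y\in A}G(x,y).\label{many}
\end{gather}
\end{lemma}

\begin{proof}
A polynomial is \emph{stable} if it has no zero when all variables have positive imaginary part. We use two known
facts. First, if $g+ug'$ is stable, where $u$ is an additional variable, and has degree at most one in the variable
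$s$, then $g-\partial_sg'$ is stable or zero~\cite{LS,Wa}. Second, a real multi-affine stable polynomial obeys the
Rayleigh inequality $\partial_i\Phi\,\partial_j\Phi\ge\Phi\,\partial_i\partial_j\Phi$ at all real points~\cite{Br}.

For diagonal matrices $s$ and $f$ the Cauchy--Binet formula gives
\[
\Phi(s,f):=\sum_{A,B}\cZ(A,B)(-s)^Af^B=\prod_w(1-z_w\partial_{s_w}\partial_{f_w})\det({\bf 1}-shfh^\dagger).
\]
The determinant is stable, because $s^{-1}-hfh^\dagger$ has negative definite imaginary part. Each differential
operator preserves stability, by the first fact applied after the shift $f_w\to f_w+z_wu$. So $\Phi$ is stable.

For $x\ne w$ the Rayleigh inequality in $s_x,s_w$ at $s=0$ is $\Gamma^{xw}(f,f)\ge0$, and
$\Gamma^{xx}(f,f)=2[Gf(x)]^2$. Since $\Gamma^{xw}(y,y)=2G(x,y)G(w,y)$, the Cauchy--Schwarz inequality gives
(\ref{cs}), and (\ref{two}) follows by taking $f=1_y$.

Finally take $f=1_A$ and $s\ge0$ supported in $A$. By the Rayleigh inequality, $\partial_{s_x}\log\Phi(-s,f)$ is
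nonincreasing in the other variables. Integration gives $\Phi(-s,f)\le Z\prod_{x\in A}[1+s_xGf(x)]$. As $s\to\infty$
we obtain $G(A,A)\le\prod_{x\in A}Gf(x)$, and $\PP(A\subset S)=z^AG(A,A)$.
\end{proof}

\section{Short evolution times}

We prove Theorem~\ref{short} with the conjugation method of Combes and Thomas~\cite{CT}. After multiplication by a
phase, $(h+h^\dagger)/2\ge\cos(\tau a/2)=:2b>0$. Fix $y$ and let $\tilde h=e^ghe^{-g}$ with $g_x=\lambda|x-y|$.
Since $H$ has finite range, $\|\tilde h-h\|\le b$ for a small $\lambda>0$ independent of $L$. Consequently
$\|(\tilde h_{SS})^{-1}\|\le1/b$ for every $S$, and for $x,y\notin S$
\[
e^{\lambda|x-y|}\left|\frac{\det h_{xS,yS}}{\det h_{SS}}\right|
=\big|\tilde h_{xy}-\tilde h_{xS}(\tilde h_{SS})^{-1}\tilde h_{Sy}\big|\le2+\frac4b .
\]
Squaring and averaging over $S$ gives $G_\emptyset(x,y)\le(2+4/b)^2e^{-2\lambda|x-y|}$. \qed

\section{Long evolution times}

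\subsection{The induction}

Let $d\ge3$ and let $H$ be connected. Put $W=\lceil\nu\tau\rceil$, $N=W^d$ and $\eta=W^{-\kappa}$. In
App.~\ref{app} we find $\nu>0$ and $0<\kappa<1$ such that the following holds for large $\tau$ and then large $L$.
\begin{enumerate}
\item[(h1)] $|h_{xy}|\le\eta$ for all $x,y$, and $|h_{xy}|\le e^{-|x-y|}$ if $|x-y|\ge W$.
\item[(h2)] For each $\delta>0$ there is a splitting $h=h^\flat+h^\sharp$ with $\|h^\flat\|\le1$ and
$|h^\flat_{xy}|^2\le C_\delta/N$, such that all rows and columns of $h^\sharp$ have squared norm at most $\delta$.
\item[(h3)] There is a symmetric random walk $p_0$, independent of $L$ and with steps of length at most $W$, whose
Fourier transform obeys $0\le\hat p_0(\bq)\le1-c\min(W^2|\bq|^2,1)$. For $x\ne y$, either $p_0(x-y)=0$ or
$W^{-2d}/4\le p_0(x-y)\le\max(|h_{xy}|^2,|h_{yx}|^2)$.
\item[(h4)] Let $\cC_{xy}=h_{xy}h_{yx}$. Either $\|\cC\|\le\eta$, or, after a change of sign of some rows, $h$ is
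Hermitian and $\cC\ge-1+c$ as an operator.
\end{enumerate}
The change of signs affects neither $G$ nor (h1)--(h3).

Let $Q_*$ be the cube of radius $W$ around the origin, and $Q_K$ the cube of radius $KW$ around an arbitrary site
$x_0$. Constants $c,C$ may depend on $H$ and on a fixed integer $K$, but not on $\tau,L,T,x_0$. The notation
$o(\cdot)$ refers to $L\to\infty$ followed by $\tau\to\infty$, uniformly in $T$ and $x_0$. By (h1), the sum of
$|h_{xy}|$ over $|y-x|>W$ is at most $e^{-W/2}$. We call the resulting exponentially small terms \emph{tails}.

We will prove
\begin{equation}\label{goal}
G_T(x,y)\le\eta/2\qquad\text{for all }T\supset Q_*\text{ and all }x,y
\end{equation}
by downward induction on $T$. For $T=\Lambda$ we have $G_T=|h_{xy}|^2\le\eta^2$. Suppose that (\ref{goal}) holds for
all sets strictly larger than $T$, and pick $w\notin T$. By (\ref{two}),
$G_T(x,y)\le G_{T\cup w}(x,y)+G_{T\cup w}(xw,yw)\le\eta/2+\eta^2$. Hence we know that
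\begin{equation}\label{hyp}
G_{T'}(x,y)\le\eta\qquad\text{for all }T'\supset T\text{ and all }x,y .
\end{equation}
We assume this in the next four subsections and show that it implies $G_T=o(\eta)$.

One consequence is immediate from (\ref{res}). If $T'\supset T$ contains all sites within distance $W$ of $x$, then
\begin{equation}\label{bare}
\big|\sqrt{G_{T'}(x,y)}-|h_{xy}|\big|\le e^{-W/2}.
\end{equation}

\subsection{Effective resistance}

For $V\subset\Lambda\setminus T$, Eq.~(\ref{ward}) shows that $G_{T\cup V}$ is doubly stochastic on $T\cup V$. It
defines an electrical network, which we ground on $T$:
\[
\cE_V(f)=\frac12\sum_{x,y\in T\cup V}G_{T\cup V}(x,y)(f_x-f_y)^2,\qquad
\|\mu\|_V=\sup_{f|_T=0}\frac{\sum_x\mu_xf_x}{\cE_V(f)^{1/2}} .
\]
Here $\|\mu\|_V^2$ is the effective resistance for the source $\mu$. In an ordinary reversible network the
elimination of sites does not change it. The removal of pins changes it by at most a small power of their number.

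\begin{lemma}\label{remove}
If $V\subsetneq V'\subset\Lambda\setminus T$ and $\mu$ is supported in $T\cup V$, then
$\|\mu\|_V\le(e|V'|)^{4\sqrt\eta}\,\|\mu\|_{V'}$.
\end{lemma}

\begin{proof}
Let $G=G_{T\cup V'}$, $w\in V'\setminus V$ and $r=G(w,w)\le\eta$. Since $\cZ$ and $Z$ are affine in $z_w$,
Eq.~(\ref{der}) shows that unpinning $w$ changes $G(x,y)$ by
\[
\frac{G(x,w)G(w,y)-\Gamma^{xw}(y,w)}{1+r}.
\]
Given $f$ on $T\cup V'\setminus w$, let $f_w$ be its mean with the weights $G(x,w)+G(w,x)$. The energies are
invariant under adding a constant, so for the moment we take $f_w=0$. Then $m_1=\sum_xf_xG(x,w)$ and $m_2=Gf(w)$
satisfy $m_1+m_2=0$, and
\[
\cE_{V'\setminus w}(f)=\cE_{V'}(f)+\frac{-m_1m_2+\sum_xf_x\Gamma^{xw}(f,w)}{1+r},\qquad-m_1m_2\ge0 .
\]
As $f$ is supported on pinned sites, Eq.~(\ref{sum}) gives $\sum_{x\in T\cup V'}\Gamma^{xw}(f,f)=2G(f^2)(w)$. With
(\ref{cs}) we get
\[
\Big|\sum_xf_x\Gamma^{xw}(f,w)\Big|\le2\sqrt r\Big[\sum_xG(x,w)f_x^2\sum_yG(w,y)f_y^2\Big]^{1/2}\le2\sqrt\eta\,e_w(f),
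\]
where $e_w$ is the part of $\cE_{V'}$ that comes from the bonds at $w$. Thus
\begin{equation}\label{step}
\cE_{V'\setminus w}(f)\ge\cE_{V'}(f)-2\sqrt\eta\,e_w(f).
\end{equation}
In particular all these forms are positive definite, since $\cE_{\Lambda\setminus T}$ is so by (h3).

Let $\varphi$ be the potential of $\mu$, defined by $\sum_x\mu_xf_x=\cE_{V'}(\varphi,f)$ for all $f$ vanishing on
$T$. Then $\cE_{V'}(\varphi)=\|\mu\|_{V'}^2$. Apply the Cauchy--Schwarz inequality to $\cE_{V'}(\varphi,f)$, with
the weights $(1-2\sqrt\eta)^{\mp1}$ on the bonds at $w$. Since $\mu_w=0$ and $2\sqrt\eta\le1/2$, Eq.~(\ref{step})
gives
\[
\|\mu\|_{V'\setminus w}^2\le\|\mu\|_{V'}^2+4\sqrt\eta\,e_w(\varphi).
\]
We are free to choose $w$. If $j$ sites remain to be unpinned, one of them has
$e_w(\varphi)\le2\cE_{V'}(\varphi)/j$. Repeating this choice, we lose in total the factor
$\prod_{j\le|V'|}(1+8\sqrt\eta/j)\le(e|V'|)^{8\sqrt\eta}$ in the squared norm.
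\end{proof}

The dimension enters in the next step. The resistance between a large ball and infinity is small enough to pay for
the loss in Lemma~\ref{remove}.

\begin{lemma}\label{gap}
For $V=Q_K\setminus T$ and $f$ vanishing on $T$, we have $\cE_V(f)\ge c\sum_{x\in V}f_x^2$.
\end{lemma}

\begin{proof}
By duality it suffices to show $\|\mu\|_V\le C$ for $\mu$ supported in $V$ with $\|\mu\|_2=1$. Since $Q_*\subset T$,
we may replace $\mu$ by $\mu_0=\mu-(\sum_x\mu_x)1_{Q_*}/|Q_*|$. It has total mass zero, $\|\mu_0\|_2\le C$ and
$\|\mu_0\|_1^2\le CN$.

Put $n_0=0$ and $V_0=V$. For $j\ge1$ put $n_j=2^{2^j}$, and let $V_j$ consist of the sites outside $T$ within
distance $(K+n_j+2)W$ of $x_0$ or of the origin. Then $\mu_j=p_0^{n_j}\mu_0$ is supported in $T\cup V_j$, and
\[
\mu_j-\mu_{j+1}=(1-p_0)g_j,\qquad g_j=\sum_{n_j\le n<n_{j+1}}p_0^n\mu_0 .
\]
Consider a bond $xy$ of $p_0$ that meets the support of $g_j$. Equation~(\ref{bare}) applies at both ends with
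$T'=T\cup V_{j+1}$, so (h3) gives $G_{T'}(x,y)+G_{T'}(y,x)\ge p_0(x-y)/2$. Summation by parts and the
Cauchy--Schwarz inequality yield
\[
\|\mu_j-\mu_{j+1}\|^2_{V_{j+1}}\le4\,g_j\cdot(1-p_0)g_j
\le\frac4{L^d}\sum_{\bq\ne0}|\hat\mu_0(\bq)|^2\frac{\hat p_0(\bq)^{2n_j}}{1-\hat p_0(\bq)}\le C(1+n_j)^{-1/2}.
\]
In the last step the momenta $|\bq|\le1/W$ contribute at most $CNW^{-d}(1+n_j)^{1-d/2}$, because $d\ge3$. The others
contribute at most $Ce^{-cn_j}$, by Parseval's identity. Once $V_j=\Lambda\setminus T$, the same bound holds for
$\|\mu_j\|_{V_j}^2$.

With $\lambda_j=(e|V_j|)^{4\sqrt\eta}$, Lemma~\ref{remove} gives
\[
\|\mu_j\|_{V_j}\le\lambda_{j+1}\big(\|\mu_j-\mu_{j+1}\|_{V_{j+1}}+\|\mu_{j+1}\|_{V_{j+1}}\big).
\]
We have $|V_j|\le CNn_j^d$, $N^{\sqrt\eta}\to1$ and $n_1\cdots n_{j+1}\le n_{j+1}^2$. For large $\tau$ it follows
that $\lambda_1\cdots\lambda_{j+1}\le2^{j+1}n_{j+1}^{1/16}$. Since $n_{j+1}=n_j^2$ for $j\ge1$, iteration gives
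$\|\mu_0\|_V\le C\sum_j2^jn_{j+1}^{1/16}(1+n_j)^{-1/4}\le C$.
\end{proof}

\subsection{Local susceptibility}

\begin{lemma}\label{row}
For every $x\in\Lambda$, $\sum_{y\in Q_K\setminus T}[G_T(x,y)+G_T(y,x)]\le C$.
\end{lemma}

\begin{proof}
By transposition it suffices to treat $G_T(x,y)$. Let $Y=Q_K\setminus T$, $V=Q_{K+2}\setminus T$ and $\ell=\log W$.
Let $p$ be the $V\times V$ block of $G_{T\cup V}$, which defines a killed Markov chain.

We first bound the occupation times of this chain. Lemma~\ref{gap} gives
$e^{-t(1-p)}1_V\le\min(1,|V|^{1/2}e^{-ct})$, and hence $(1-p)^{-1}1_V\le C\ell$. The expected number of visits to
$Y$ is $g=(1-p)^{-1}1_Y$. It satisfies $\sum_xg_x\le CN$ by Lemma~\ref{gap}, and it is maximal at a site $x\in Y$.
There Eq.~(\ref{bare}) and (h2) with $\delta=1/8$ give $p(x,y)\le C/N+4|h^\sharp_{xy}|^2$. Thus
$g_x=1+pg(x)\le C+\frac12\max g$, so that $g\le C$.

Now we unpin $V$ continuously. Let $G_\rho$ belong to $z=0$ on $T$, $z=1-\rho$ on $V$ and $z=1$ elsewhere. It is a
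convex combination of the $G_{T'}$ with $T'\supset T$, so $G_\rho\le\eta$. Define
\[
f_0=1_Y+\ell^{-1}1_V,\qquad u=G_1(1-p)^{-1}f_0,\qquad f_\rho=f_0+\rho u1_V,\qquad D_\rho=G_\rho f_\rho-u .
\]
Then $0\le u\le C$ on $\Lambda$. Also $f_1=(1-p)^{-1}f_0$, so $D_1=0$. Equation~(\ref{der}) gives
\[
\partial_\rho D_\rho=-G_\rho(1_VD_\rho)+E_\rho,\qquad E_\rho(x)=\sum_{w\in V}\Gamma^{xw}(f_\rho,w).
\]
As long as $\|D_\rho\|_\infty\le1$, we have $G_\rho f_\rho\le C$. With (\ref{ward}) this implies
$G_\rho1_V\le\min(C\ell,1/\rho)$. Put $\Theta=\sum_{w\in V}\Gamma^{xw}(f_\rho,f_\rho)$. Then (\ref{cs}) and
(\ref{sum}) give
\[
\sum_{w\in V}|\Gamma^{xw}(f_\rho,w)|\le C\sqrt{\eta\ell\Theta},\qquad\rho\Theta\le C+C\sqrt{\eta\ell\Theta},
\]
and therefore $|E_\rho|\le C(\sqrt{\eta\ell/\rho}+\eta\ell/\rho)$. We integrate from $\rho=1$ down to
$\rho_0=1/|Q_{K+2}|$. The Gr\"onwall factor is $\exp\int_0^1\min(C\ell,1/\rho)\,d\rho\le C\ell$. Thus
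$\|D_\rho\|_\infty\le C(\sqrt\eta\,\ell^{3/2}+\eta\ell^3)=o(1)$, and the condition $\|D_\rho\|_\infty\le1$ is never
violated. This proves $G_{\rho_0}1_Y\le C$. Finally $G_T\le(1-\rho_0)^{-|V|}G_{\rho_0}\le4G_{\rho_0}$.
\end{proof}

\subsection{Density of reversed spins}

From now on $G=G_T$. For $x\notin T$ put $r_x=G(x,x)=\PP(x\in S)$.

\begin{lemma}\label{dens}
$\sum_{x\in Q_1\setminus T}r_x=o(\eta N)$.
\end{lemma}

\begin{proof}
Fix $K\ge2$ and a small $\beta>0$. Put $X=Q_K\setminus T$, $Y=Q_{K+1}\setminus T$ and
\[
\theta_x=\max(e^{-\beta|x-x_0|/W}-e^{-\beta K},0),\qquad M=\sum_{x\in X}\theta_x^2r_x .
\]
Insert both forms of (\ref{res}) into $r_x=(\partial_x\psi,\psi_{xx})$. Up to tails, $M=M_1-M_2+M_3$ with
\begin{gather*}
M_1=\sum_{x\in X}\theta_x^2h_{xx}(\partial_x\psi,\psi),\qquad
M_2=\sum_{x\in X,\,y\in Y}\theta_x^2\cC_{xy}(\partial_x\psi,\zeta_y\psi),\\
M_3=\sum_{x\in X}\ \sum_{y\ne v\in Y}\theta_x^2h_{xy}h_{vx}(\partial_x\partial_y\partial_v\psi,\psi_{yv}).
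\end{gather*}
Terms with $y=v$ vanish because $\psi$ is multi-affine. By (h1), $|M_1|\le C\eta^{3/2}N$.

\emph{The term $M_3$.} For $S\subset\Lambda\setminus T$ let $\phi^S$ be the diagonal matrix with entries
$\theta_x^2\,\overline{\det h_{S\cup x,S\cup x}}$ for $x\in X\setminus S$, and zero otherwise. For a matrix $B$ put
$\|B\|_S^2=\sum_{y\ne v\in S\cap Y}|B_{vy}|^2$. The Cauchy--Schwarz inequality and Lemma~\ref{row} give
\[
|M_3|^2\le CN\,Z^{-1}\sum_S\|h\phi^Sh\|_S^2 .
\]
Write $h\phi h=h^\sharp\phi h+h^\flat\phi h^\sharp+h^\flat\phi h^\flat$. By (\ref{many}),
$\PP(x,v\in S)\le4\eta^2$ for $x\ne v$. Since $\|h\|=1$,
\[
Z^{-1}\sum_S\|h^\sharp\phi^Sh\|_S^2\le\sum_{x\in X}\sum_{v\ne x}|h^\sharp_{vx}|^2\,\PP(x,v\in S)\le C\delta\eta^2N .
\]
The second term obeys the same bound. For the third, define
\[
F(S)=\sup_\phi\|h^\flat\phi h^\flat\|_S^2\Big/\sum_x|\phi_x|^2,\qquad m=|S\cap Y|,\qquad b=C_\delta/N,
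\]
where $\phi$ is diagonal and supported in $X$. The function $F$ increases with $S$, and $F\le bm$. Replacing
$S\cup x$ by $S$ in the sum, we obtain
\begin{equation}\label{M3}
|M_3|^2\le CN\big(\delta\eta^2N+\EE[Fm]\big).
\end{equation}

We first estimate $F$ for a set $S'\subset Y$ that contains each site independently with probability
$\eta/(1+\eta)$. We use the matrix Chernoff bound~\cite{Tr}: independent positive semidefinite $n\times n$ matrices
$B_v$ with $\|B_v\|\le b$ satisfy
\[
\EE\,e^{\lambda\|\sum_vB_v\|}\le n\exp\Big(\frac{e^{\lambda b}-1}b\Big\|\sum_v\EE B_v\Big\|\Big)\qquad(\lambda>0).
\]
Split $Y$ at random into two parts, and let $S_1,S_2$ be the corresponding parts of $S'$. Let $A_v$ be the quadratic
form $\phi\mapsto\sum_{y\in S_1}|(h^\flat\phi h^\flat)_{vy}|^2$. By (h2), $\|A_v\|\le b$ and
$\|\sum_vA_v\|\le b|S_1|$. An ordered pair $(y,v)$ falls into $S_1\times S_2$ with probability $1/4$, so $F(S')/4$ is
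at most the average of $\|\sum_{v\in S_2}A_v\|$ over the splittings. Choose $\lambda=b^{-1}\log(1/\eta)$. Jensen's
inequality and the Chernoff bound, conditioned on the splitting and on $S_1$, give
$\EE e^{\lambda F(S')/4}\le|X|\,\EE e^{|S_1|}\le|X|e^{2\eta|Y|}$. Consequently
\[
\sum_{A\subset Y}\eta^{|A|}e^{\lambda F(A)/4}\le|X|e^{3\eta|Y|}.
\]

For the actual spins, (\ref{many}) implies
\[
\PP(S\cap Y=A)\le\eta^{|A|}e^{J(A)},\qquad J(A)=\eta^{-1}\sum_{x\ne y\in A}G(x,y).
\]
Hence $\EE e^{\lambda F/4-J}\le|X|e^{3\eta|Y|}$, with $J=J(S\cap Y)$. By Lemma~\ref{row},
$\EE J\le4\eta\sum_{x,y\in Y}G(x,y)\le C\eta N$. Jensen's inequality now gives $\lambda\EE F\le C\eta N$, that is,
$\EE F\le CC_\delta\eta/\log(1/\eta)$. Equation~(\ref{many}) also gives $\EE m^3\le C(\eta N)^3$. Therefore
\[
\EE[Fm]\le(\EE F)^{1/2}(b\,\EE m^3)^{1/2}\le\frac{CC_\delta\,\eta^2N}{\sqrt{\log(1/\eta)}} .
\]
Since $\delta$ in (\ref{M3}) is arbitrary, $M_3=o(\eta N)$.

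\emph{The term $M_2$.} If $\|\cC\|\le\eta$, then $\sum_x|(\cC\zeta1_Y)_x|^2\le\eta^2|Y|$ for all phases. Thus
$|M_2|\le C\eta^{3/2}N$, and $M=o(\eta N)$.

In the other case of (h4), $h$ is Hermitian and $\cC_{xy}=|h_{xy}|^2$. For distinct $x,y\notin S$ the
Desnanot--Jacobi identity reads
\[
\det h_{xyS,xyS}\det h_{SS}=\det h_{xS,xS}\det h_{yS,yS}-|\det h_{xS,yS}|^2 .
\]
Summation over $S$ gives
\[
(\partial_x\psi,\zeta_y\psi)=\gamma_{xy}-G(x,y),\qquad\gamma_{xy}=(\partial_x\psi,\partial_y\psi),
\]
which is also true for $x=y$. The matrix $\gamma$ is real and positive semidefinite, with $\gamma_{xx}=r_x$. The terms
with $G$ contribute $O(\eta^2N)$ to $M_2$, by (h1) and Lemma~\ref{row}. The remainder is
\[
\sum_{x,y\in Y}\theta_x\theta_y\cC_{xy}\gamma_{xy}+\frac12\sum_{x,y\in Y}(\theta_x-\theta_y)^2\cC_{xy}\gamma_{xy}.
\]
The first sum is at least $-(1-c)M$, by (h4). In the second we use $|\gamma_{xy}|\le(r_x+r_y)/2$, and
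$|\theta_x-\theta_y|\le2\beta(\theta_x+e^{-\beta K})$ for $|x-y|\le W$. Up to tails, its modulus is at most
$4\beta^2(M+e^{-2\beta K}\eta|Y|)$. Choose $\beta$, independently of $K$, with $4\beta^2\le c/2$. Then
\[
\frac c2M\le e^{-2\beta K}(2K+3)^d\eta N+o(\eta N).
\]
In both cases $\theta_x\ge e^{-\beta}-e^{-2\beta}$ on $Q_1$. As $K$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Closing the induction}

Take $x=x_0$ and any $y$. By (\ref{res}),
\[
G(x,y)=h_{xy}(\psi_{xy},\psi)-\sum_{w\notin T}h_{xw}(\partial_w\psi_{xy},\psi_{wy}).
\]
We use (\ref{two}), (\ref{hyp}), (h1) and Lemma~\ref{row}. Up to tails,
\begin{align*}
G(x,y)&\le\eta^{3/2}+\sqrt\eta\sum_{w\in Q_1\setminus T}|h_{xw}|\Big(\sqrt{r_wG(w,y)}+G(w,y)\Big)\\
&\le C\eta^{3/2}+C\sqrt\eta\,\Big(\sum_{w\in Q_1\setminus T}|h_{xw}|^2r_w\Big)^{1/2}.
\end{align*}
By (h2) and Lemma~\ref{dens}, the last sum is at most $2\delta\eta+2C_\delta\,o(\eta)$ for every $\delta>0$. Hence
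$G_T=o(\eta)$, uniformly in $T$. For all large $\tau$, and then all large $L$, this is less than $\eta/2$. The
induction is complete, and (\ref{goal}) is proved. The case $T=Q_*$ is Theorem~\ref{long}(c).

\subsection{Removing the last pins}

The polynomials $\det({\bf 1}+\zeta h)$ and $\det({\bf 1}+\zeta'\bar h)$ have no zeros in the open unit polydisk.
Asano's lemma~\cite{As} states that if $c_0+c_1\zeta+c_2\zeta'+c_3\zeta\zeta'$ has no zeros for
$|\zeta|,|\zeta'|<1$, then $c_0+c_3z$ has none for $|z|<1$. Applied at every site to the product of the two
determinants, it shows that $Z\ne0$ when all $|z_w|<1$. By Hurwitz's theorem this remains true if some $z_w$ are set
to $1$.

Let $x\notin Q_*$. Put $z_w=s$ on $Q_*$ and $z_w=1$ on the other sites except $x$, and write
$Z=Z_0(s)+z_xZ_1(s)$. Then $|Z_1|\le|Z_0|$ for $|s|<1$. The magnetization at $x$ for $z_x=1$,
\[
\omega(s)=\frac{Z_0(s)-Z_1(s)}{Z_0(s)+Z_1(s)},
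\]
therefore has nonnegative real part in the unit disk. By (\ref{goal}), $\omega(0)\ge1-\eta$. By (\ref{ward}),
\[
\lim_{s\uparrow1}\frac{\omega(s)}{1-s}=\Sigma:=\sum_{w\in Q_*}G_\emptyset(x,w).
\]
The Herglotz measure of $1/\omega$ thus has total mass $1/\omega(0)$ and an atom of mass $1/(2\Sigma)$ at $s=1$.
Hence $\Sigma\ge(1-\eta)/2\ge1/3$. For $x\in Q_*$ the same follows from $G_\emptyset(x,x)=1/2$. Translation
invariance and the symmetry of $G_\emptyset$ give Theorem~\ref{long}(b).

For part (a), note that $G_\emptyset(xw,yw)\le G_\emptyset(x,y)$ by definition. The left inequality in (\ref{two})
then implies
\begin{equation}\label{harnack}
G_\emptyset(x,y)\ge\tfrac13\,G_\emptyset(x,w)G_\emptyset(w,y).
\end{equation}
Unpinning a site does not decrease $\cZ(x,y)$, and by (\ref{ward}) it at most doubles $Z$. For a bond $xy$ of $p_0$,
pin the cube of radius $3W$ around $x$ and use (\ref{bare}) and (h3). This bounds $G_\emptyset(x,y)$ below by a
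positive number that does not depend on $L$. The steps of $p_0$ generate $\mathbb Z^d$, since $\hat p_0(\bq)<1$ for
$\bq\ne0$. By (\ref{harnack}), $G_\emptyset(w,y)$ has such a lower bound whenever $|w-y|\le W$.

For arbitrary $x$ and $y$, part (b) provides a site $w$ with $|w-y|\le W$ and
$G_\emptyset(x,w)\ge1/(3|Q_*|)$. One more use of (\ref{harnack}) proves part (a). \qed

\section{Discussion}

The argument for exponential decay in Ref.~\cite{Z} rests on the fact that the adjugate matrix has no poles, so that
the Ising field integration can be deformed. A decay estimate also requires a comparison of the deformed integral
with the normalization, uniformly in the volume. The absence of poles does not supply this comparison, and
Theorem~\ref{long} shows that it fails at long times in $d\ge3$.

The mean square displacement behaves accordingly. For $\tau a<\pi$ it is bounded uniformly in $L$. For
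$\tau\ge\tau_1$ we have $c(\tau)\le P_{\bR'\bR}\le1/2$, so it grows like $L^2$. The saddle point approximation of
Ref.~\cite{Z} gives a finite value. It keeps only a uniform Ising field, and so it misses the continuous symmetry
behind Eq.~(\ref{ward}).

The two cases in (h4) have a geometric meaning. The matrix $\cC$ describes a hop followed by the reverse hop. If the
hopping graph is not bipartite, these amplitudes cancel by oscillation. If it is bipartite, as for nearest-neighbor
hopping, perfect nesting gives $\|\cC\|=1$. In that case the Desnanot--Jacobi identity expresses the dangerous part
of $M_2$ through $G$, which is already controlled.

\section{Conclusions and outlook}

Random phase scattering suppresses the recombination of a distant fermion-hole pair exponentially for $\tau a<\pi$.
In $d\ge3$ this suppression disappears at long times, for every connected finite-range one-band Hamiltonian. The
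return probability then stays positive at all distances, and a single pinned cube polarizes the whole system.

We have not located the transition or shown that it is unique, and the long-time behavior in $d\le2$ is not
addressed. Our lower bounds are not expected to be sharp. Part (b) of Theorem~\ref{long} gives the order $\tau^{-d}$
for averages over cubes, whereas a fully polarized ferromagnet with a uniformly distributed direction would have
$P_{\bR'\bR}=1/6$. It would be interesting to determine the true limit as $\tau\to\infty$.

\appendix

\section{Properties of the evolution operator}\label{app}

Let $\nu=\sum_\br|t_\br|e^{2|\br|}$. For $g_x=2|x-y|$ we have $\|e^gHe^{-g}\|\le\nu$, and hence
$|h_{xy}|\le e^{\nu\tau-2|x-y|}$. This is the second part of (h1). We prove the other statements on $\mathbb Z^d$.
The kernels on the torus are periodizations of summable kernels, so the bounds carry over for large $L$ after an
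adjustment of constants. We write $\int_\bk$ for the normalized integral over the Brillouin zone.

\emph{An oscillatory integral.} Let $g$ be a real trigonometric polynomial with frequencies in a fixed finite subset
of $\mathbb Z^d\setminus\{0\}$, and let $\|g\|$ be the Euclidean norm of its coefficients. There is $0<\kappa<1$ such
that, uniformly in $x\in\mathbb Z^d$,
\begin{equation}\label{vdc}
\Big|\int_\bk e^{ig(\bk)+i\bk\cdot x}\Big|\le C\|g\|^{-2\kappa}.
\end{equation}
Indeed, if $\|g\|=1$, then at every point some directional derivative of order at least two is nonzero. By
compactness, finitely many neighborhoods, directions and orders suffice for all such $g$. A partition of unity and
van der Corput's lemma~\cite[Ch.~VIII]{St} give (\ref{vdc}), since the linear term does not affect these derivatives.
The choice $g=-\tau\epsilon$ proves the first part of (h1).

\emph{Property (h2).} By the Cauchy--Binet formula,
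\[
\det\nabla^2\epsilon_\bk=(-1)^d\sum_{\{\br_1,\dots,\br_d\}}\det(\br_1,\dots,\br_d)^2\prod_jt_{\br_j}e^{-i\bk\cdot\br_j}.
\]
Choose a linear functional with distinct values on the hopping vectors. The greedy algorithm then gives a unique
basis of hopping vectors with maximal total value. Its term cannot cancel, so the Hessian is singular only on a
closed set of measure zero. Let $0\le\chi\le1$ be smooth and supported away from this set, with
$\int_\bk(1-\chi)^2\le\delta/2$. Let $h^\flat$ have the Fourier symbol $\chi e^{-i\tau\epsilon}$. The stationary phase
estimate~\cite[Ch.~VIII]{St} gives $|h^\flat_{xy}|\le C\tau^{-d/2}$ uniformly in $x,y$, with $C$ depending on $\chi$.
Parseval's identity gives the bound on $h^\sharp$.

\emph{Property (h3).} The distribution $p(x)=|h_{x0}|^2$ has the Fourier transform
$\hat p(\bq)=\int_\bk e^{i\tau(\epsilon_\bk-\epsilon_{\bk+\bq})}$. As $H$ is connected,
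$\sum_\br|t_\br|^2|e^{i\bq\cdot\br}-1|^2\ge c|\bq|^2$ in the Brillouin zone. By (\ref{vdc}), $|\hat p(\bq)|\le1/2$ for
$|\bq|\ge C/W$.

Let $p^\circ$ be the restriction of $p$ to the sites with $|x|\le W$ and $p(x)\ge W^{-2d}$. It omits a mass $o(1)$.
Put $p_0(x)=[p^\circ(x)+p^\circ(-x)]/4$ for $x\ne0$, and assign the remaining mass, at least $1/2$, to the origin.
Then $\hat p_0\ge0$, and $1-\hat p_0(\bq)\ge1/8$ for $|\bq|\ge C/W$. For smaller $\bq\ne0$ we use
$1-\hat p_0(n\bq)\le n^2[1-\hat p_0(\bq)]$ with $n=\lceil C/(W|\bq|)\rceil$. This proves (h3).

\emph{Property (h4).} The Fourier symbol of $\cC$ is $\int_\bk e^{-i\tau(\epsilon_\bk+\epsilon_{\bk+\bq})}$. If
$\sum_\br|t_\br|^2|e^{i\bq\cdot\br}+1|^2$ has no zero, then (\ref{vdc}) gives $\|\cC\|\le\eta$.

Otherwise there is a momentum ${\bf Q}$ with $e^{i{\bf Q}\cdot\br}=-1$ for all hopping vectors. Since $H$ is
connected, $s_x=e^{i{\bf Q}\cdot x}$ takes the values $\pm1$, and it is well defined on the even torus. We have
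$sHs=-H$, so $sh$ is Hermitian. For this matrix $\cC_{xy}=|h_{xy}|^2$, with the real symbol $\hat p$. We know that
$\hat p(\bq)\ge-1/2$ for $|\bq|\ge C/W$, and (h1) gives $\hat p(\bq)\ge0$ for $|\bq|\le c/W$. In between,
\[
4[1+\hat p(\bq)]\ge1-\hat p(2\bq)\ge2[1-\hat p_0(2\bq)]\ge c .
\]
This proves (h4).

\end{document}
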